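# A short proof of connectedness for phase-field limits with bounded Willmore energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dondl, Lemenant and Wojtowytsch proved that adding a geodesic-distance penalty to the diffuse Willmore energy forces the limiting interface to be connected, in dimensions two and three. We give a short, self-contained proof. Its basis is an integral form of Modica's inequality,

$$\int\big(|\nabla u|-\sqrt{2W(u)}\big)_+^2\le 4(n+2)\int\big(\Delta u-W'(u)\big)^2,$$

which we prove by integration by parts. The argument uses no varifolds, no rectifiability, and none of the results of Röger and Schätzle on which the earlier proofs rest.

## 1. Introduction

### The theorem

Let $n\in\{2,3\}$, let $\Omega\subset\mathbb R^n$ be bounded and open, and let

$$X=\{u\in W^{2,2}_{\rm loc}(\mathbb R^n): u=-1\text{ outside }\Omega\}.$$

We use continuous representatives, and $\varepsilon$ runs through a sequence tending to $0$. Put

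$$h(s)=\frac{1-s^2}{\sqrt2},\qquad W=\frac{h^2}2,\qquad c_0=\int_{-1}^1h .$$

For $u_\varepsilon\in X$, the energy density, the discrepancy and the diffuse mean curvature are

$$e_\varepsilon=\frac\varepsilon2|\nabla u_\varepsilon|^2+\frac{W(u_\varepsilon)}\varepsilon,\qquad 
\xi_\varepsilon=\frac\varepsilon2|\nabla u_\varepsilon|^2-\frac{W(u_\varepsilon)}\varepsilon,\qquad 
v_\varepsilon=-\varepsilon\Delta u_\varepsilon+\frac{W'(u_\varepsilon)}\varepsilon .$$

They vanish almost everywhere outside $\Omega$. Set

$$\mu_\varepsilon=c_0^{-1}e_\varepsilon\,dx,\qquad S_\varepsilon(u_\varepsilon)=\mu_\varepsilon(\mathbb R^n),\qquad \mathcal W_\varepsilon(u_\varepsilon)=\frac1{c_0\varepsilon}\int v_\varepsilon^2 .$$

Fix nonnegative functions $\phi\in C_c(-1,1)$ and $F\in C(\mathbb R)$ with $\phi\not\equiv0$ and $F(\pm1)>0$. Let $\omega(\varepsilon)\to\infty$, where $\omega\equiv\infty$ is allowed. Define

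$$d^{F(u)}(x,y)=\inf\Big\{\int_KF(u)\,d\mathcal H^1: K\text{ connected},\ x,y\in K,\ \mathcal H^1(K)\le\omega(\varepsilon)\Big\},$$

$$C_\varepsilon(u)=\frac1{\varepsilon^2}\int_\Omega\int_\Omega\phi(u(x))\,\phi(u(y))\,d^{F(u)}(x,y)\,dx\,dy .$$

For $S,\sigma,\kappa>0$, the total energy is

$$\mathcal E_\varepsilon=\mathcal W_\varepsilon+\varepsilon^{-\sigma}(S_\varepsilon-S)^2+\varepsilon^{-\kappa}C_\varepsilon .$$

The following is the main theorem of [DLW] (Theorem 2.6 there), with the passage to subsequences made explicit.

**Theorem 1.** *Let $u_\varepsilon\in X$ and $\liminf\mathcal E_\varepsilon(u_\varepsilon)<\infty$. Every subsequence of bounded energy has a further subsequence along which $\mu_\varepsilon$ converges weakly\*. Every such limit $\mu$ has connected support $\operatorname{spt}\mu\subset\overline\Omega$ and mass $\mu(\overline\Omega)=S$.*

We deduce it from the next theorem. Part (b) is a quantitative form of [DLW, Theorem 2.5], which states that $\liminf C_\varepsilon(u_\varepsilon)>0$ when $\operatorname{spt}\mu$ is disconnected.

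**Theorem 2.** *Let $u_\varepsilon\in X$ satisfy $\sup_\varepsilon(S_\varepsilon+\mathcal W_\varepsilon)(u_\varepsilon)<\infty$ and $\mu_\varepsilon\overset*\rightharpoonup\mu$. Put $c_\phi=\int_{-1}^1\phi/h>0$.*

*(a) We have $\varepsilon^{-1}\phi(u_\varepsilon)\,dx\overset*\rightharpoonup c_\phi\,\mu$.*

*(b) If $\operatorname{spt}\mu$ is the union of two disjoint nonempty compact sets $A_1,A_2$, then*

$$\liminf_{\varepsilon\to0}C_\varepsilon(u_\varepsilon)\ge 2c_\phi^2\,\min\{F(-1),F(1)\}\,\operatorname{dist}(A_1,A_2)\,\mu(A_1)\,\mu(A_2)>0 .$$

### Previous proofs

The proof in [DLW] has two parts.

1. *Crossing a gap in $\operatorname{spt}\mu$ has positive cost.* This uses uniform $L^\infty$ and Hölder bounds, Grönwall arguments on two ranges of scales, and the discrepancy estimate of Röger and Schätzle [RS, Lemma 3.1]. That estimate is a substantial result in itself; see [C, NW] for related ones.
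2. *The weight $\varepsilon^{-1}\phi(u_\varepsilon)$ detects every piece of $\operatorname{spt}\mu$.* This uses the theorem of [RS] that the limit is an integral varifold, a Li–Yau inequality, a decomposition of rectifiable sets, a blow-up to one-dimensional profiles, and covering arguments [DLW, §3.3].

The simplest version I know incorporates the later work of Dondl and Wojtowytsch [DW1]. They shorten the first part by showing that, away from $\operatorname{spt}\mu$, uniform convergence can fail by a given amount only at finitely many points. In two dimensions there are no such points, by Nagase and Tonegawa [NT]. The proof in [DW1] still uses [RS, Lemma 3.1] and a Grönwall argument, and this shortcut leaves the second part in place. The later account [DW2] refers to [DLW, DW1] for the proof.

### What is new

- Proposition 3 replaces the Röger–Schätzle estimate. To my knowledge this inequality is new.
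- With it, the discrepancy term in the monotonicity formula is absorbed by Young's inequality, just like the curvature term. No iteration over scales and no $L^\infty$ bound are needed.
- The geometric measure theory of the second part is replaced by testing the equation with one explicit function of $u_\varepsilon$. This also identifies the exact limit in Theorem 2(a). The equipartition of energy needed for this step is proved here as well.

Beyond basic measure theory, we use only the Poincaré and Sobolev inequalities and the interior $W^{2,2}$ estimate for the Laplacian.

Several ideas are borrowed, although no result is. Proposition 3 is modelled on Modica's pointwise bound for entire solutions [M], and it splits the Hessian as in [SZ]. Unsquared discrepancies have been used for exact solutions, for instance in [PS, LLWWWW]. The vector field in Lemma 4 is a regularised version of Simon's [S]. The finite exceptional set comes from [DW1]. Deriving equipartition from monotonicity, and controlling the energy near the wells by testing the equation, are classical [I, HT, RS]. The final projection argument follows [DLW].

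## 2. An integral Modica inequality

**Proposition 3.** *If $u+1\in W^{2,2}(\mathbb R^n)$ has compact support, then*

$$\int\big(|\nabla u|-|h(u)|\big)_+^2\le4(n+2)\int\big(\Delta u-W'(u)\big)^2 .$$

*Proof.* Mollifications of $u+1$ converge in $W^{2,2}$ and uniformly, so we may assume that $u$ is smooth. Below, $h$, $W$ and their derivatives are evaluated at $u$. Thus

$$h'=-\sqrt2\,u,\qquad h''=-\sqrt2,\qquad W'=hh',\qquad W''=h'^2+hh''.$$

Put

$$f=\Delta u-W',\qquad p=|\nabla u|,\qquad g=(p-h_+)_+,\qquad U=\{g>0\}.$$

Since $g\ge(p-|h|)_+$, it suffices to bound $\int g^2$.

On the open set $U$ we have $p>0$, so $\nu=\nabla u/p$ is smooth there. Let $Y=g\nu$ on $U$ and $Y=0$ elsewhere. Equivalently, $Y$ is $\nabla u$ minus its projection onto the closed ball of radius $h_+$ about the origin. Hence $g$ and $Y$ are Lipschitz with compact support, and their derivatives vanish almost everywhere outside $U$. Differentiating $\nabla u=p\nu$ and $Y=g\nu$, and using $|\nu|=1$, we get almost everywhere in $U$

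$$D^2u:DY=\nabla p\cdot\nabla g+pg|D\nu|^2,\qquad |DY|^2=|\nabla g|^2+g^2|D\nu|^2 .$$

Integration by parts gives

$$\int f\operatorname{div}Y=\int \big(D^2u:DY+W''pg\big),$$

$$\int fh'g=-\int\big(h'\nabla u\cdot\nabla g+h''p^2g+hh'^2g\big).$$

Add these, using $W''p-h''p^2-hh'^2=(h'^2-h''p)(p-h)$. The result is

$$\int f\,(\operatorname{div}Y+h'g)=\int_UI, \tag{1}$$

where

$$I=(\nabla p-h'\nabla u)\cdot\nabla g+pg|D\nu|^2+(2u^2+\sqrt2\,p)(p-h)\,g .$$

Let $Q=|DY|^2+(1+u^2)g^2$. We claim that $I\ge Q/2$ almost everywhere in $U$.

- Where $|u|<1$, we have $g=p-h\le p$ and $\sqrt2\,p\ge\sqrt2\,h=1-u^2$. Hence $I\ge Q$.
- Where $|u|>1$, we have $g=p\le p-h$. Hence
$$I\ge|DY|^2-\sqrt2\,|u|\,g\,|\nabla g|+2u^2g^2\ge\tfrac12|DY|^2+u^2g^2\ge Q/2 .$$
- The set $U\cap\{|u|=1\}$ is null, because $\nabla u\ne0$ on $U$.

On the other hand,

$$|\operatorname{div}Y+h'g|\le\sqrt n\,|DY|+\sqrt2\,|u|\,g\le\sqrt{(n+2)Q}.$$

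So (1) gives $\frac12\int Q\le\sqrt{n+2}\,\|f\|_{L^2}\big(\int Q\big)^{1/2}$. Therefore $\int g^2\le\int Q\le4(n+2)\int f^2$. ∎

For $u_\varepsilon\in X$ define

$$g_\varepsilon=\big(|\nabla u_\varepsilon|-\varepsilon^{-1}|h(u_\varepsilon)|\big)_+,\qquad \beta_\varepsilon=\varepsilon^{-1}(v_\varepsilon^2+g_\varepsilon^2)\,dx .$$

Proposition 3 applied to $x\mapsto u_\varepsilon(\varepsilon x)$ gives $\int g_\varepsilon^2\le20\int v_\varepsilon^2$. Hence

$$\beta_\varepsilon(\mathbb R^n)\le21c_0\,\mathcal W_\varepsilon(u_\varepsilon). \tag{2}$$

Factoring $\xi_\varepsilon$ as a difference of squares gives

$$(\xi_\varepsilon)_+\le\varepsilon\,g_\varepsilon|\nabla u_\varepsilon| . \tag{3}$$

## 3. Two estimates at fixed $\varepsilon$

Define the scale-invariant quantity

$$\Theta_\varepsilon(y,R)=R^{1-n}\mu_\varepsilon(B_R(y))+R^{3-n}\beta_\varepsilon(B_R(y)).$$

The letter $C$ denotes absolute constants.

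**Lemma 4 (monotonicity).** *For $u_\varepsilon\in X$, $y\in\mathbb R^n$ and $R\ge2\varepsilon$,*

$$\Theta_\varepsilon(y,\varepsilon)+\int_{B_{R/2}(y)}\frac{|\xi_\varepsilon(x)|\,dx}{(|x-y|^2+\varepsilon^2)^{(n-1)/2}}\le C\,\Theta_\varepsilon(y,R).$$

*Proof.* We drop the index $\varepsilon$ on functions. The tensor $T=e\,\mathrm{Id}-\varepsilon\nabla u\otimes\nabla u$ lies in $W^{1,1}$, has operator norm at most $e$, and satisfies

$$\operatorname{div}T=v\nabla u. \tag{4}$$

Let $z=x-y$, $\rho=(|z|^2+\varepsilon^2)^{1/2}$ and $V=\rho^{1-n}z$. Then $DV=\rho^{1-n}\mathrm{Id}-(n-1)\rho^{-1-n}z\otimes z$, so

$$T:DV=(n-1)\frac{\varepsilon^2e+\varepsilon(z\cdot\nabla u)^2}{\rho^{n+1}}-\frac{\xi}{\rho^{n-1}} .$$

Test (4) with $\eta V$, where $\eta=\min\{1,(2-2|z|/R)_+\}$. Since $|\nabla\eta||V|\le CR^{1-n}$ and $-\xi=|\xi|-2\xi_+$, we obtain

$$\int\eta\Big[\frac{\varepsilon^2e+\varepsilon(z\cdot\nabla u)^2}{\rho^{n+1}}+\frac{|\xi|}{\rho^{n-1}}\Big]\le\int\eta\,\frac{2\xi_++|v||z\cdot\nabla u|}{\rho^{n-1}}+CR^{1-n}\mu_\varepsilon(B_R(y)).$$

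By (3), Young's inequality and $\varepsilon|\nabla u|^2\le 2e$,

$$2\xi_+\le\frac{\varepsilon^2e}{2\rho^2}+\frac{4\rho^2g^2}\varepsilon,\qquad |v||z\cdot\nabla u|\le\frac{\varepsilon(z\cdot\nabla u)^2}{\rho^2}+\frac{\rho^2v^2}{4\varepsilon}.$$

Absorbing the first term of each bound on the left gives

$$\int\eta\Big[\frac{\varepsilon^2e}{2\rho^{n+1}}+\frac{|\xi|}{\rho^{n-1}}\Big]\le4\int_{B_R(y)}\rho^{3-n}\,d\beta_\varepsilon+CR^{1-n}\mu_\varepsilon(B_R(y))\le C\,\Theta_\varepsilon(y,R).$$

The last step uses $n\le3$ and $\rho\le2R$ on $B_R(y)$. On $B_\varepsilon(y)$ we have $\eta=1$ and $\rho\le\sqrt2\,\varepsilon$, so the first term on the left controls $\varepsilon^{1-n}\mu_\varepsilon(B_\varepsilon(y))$. Finally, $\varepsilon^{3-n}\beta_\varepsilon(B_\varepsilon(y))\le R^{3-n}\beta_\varepsilon(B_R(y))$. ∎

**Lemma 5.** *For every $\tau>0$ there is $b_\tau>0$, depending only on $\tau$, such that $\big||u_\varepsilon(y)|-1\big|\ge\tau$ implies $\Theta_\varepsilon(y,\varepsilon)\ge b_\tau$.*

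*Proof.* Otherwise, rescaling $B_\varepsilon(y)$ to $B_1$ produces functions $w_j\in W^{2,2}(B_1)$ with $\big||w_j(0)|-1\big|\ge\tau$ and

$$\int_{B_1}|\nabla w_j|^2+W(w_j)+\big(\Delta w_j-W'(w_j)\big)^2\to0 .$$

Since $s^2\le2+W(s)$, the $w_j$ are bounded in $L^2$. By Poincaré's inequality, a subsequence converges in $W^{1,2}(B_1)$, and hence in $L^6(B_1)$, to a constant $a$. Then $W(a)=0$, so $a=\pm1$.

As $W'$ is cubic, $W'(w_j)\to0$ in $L^2$, and therefore $\Delta w_j\to0$ in $L^2$. The interior estimate gives $w_j\to a$ in $W^{2,2}(B_{1/2})$, hence uniformly on $B_{1/2}$. This contradicts the condition at $0$. ∎

## 4. Proof of Theorems 1 and 2

Assume the hypotheses of Theorem 2. It suffices to show that every subsequence has a further subsequence along which the conclusions hold. By (2) and $|\xi_\varepsilon|\le e_\varepsilon$, we may therefore assume

$$\beta_\varepsilon\overset*\rightharpoonup\beta,\qquad|\xi_\varepsilon|\,dx\overset*\rightharpoonup\zeta\le c_0\mu .$$

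All these measures are finite and supported in $\overline\Omega$.

For $\tau>0$, let $Z_\tau$ be the set of points each of whose neighbourhoods meets $\{||u_\varepsilon|-1|\ge\tau\}$ for infinitely many $\varepsilon$.

### Step 1. Lower density

*There is a finite set $P_\tau$ such that*

$$\liminf_{R\to0}R^{1-n}\mu(B_R(y))>0\qquad\text{for all }y\in Z_\tau\setminus P_\tau. \tag{5}$$

*In particular, $Z_\tau\subset\operatorname{spt}\mu\cup P_\tau$.*

Let $y\in Z_\tau$ and $R>0$. By Lemmas 5 and 4, for infinitely many $\varepsilon$ there is $y_\varepsilon\in B_{R/4}(y)$ with

$$b_\tau\le\Theta_\varepsilon(y_\varepsilon,\varepsilon)\le C\,\Theta_\varepsilon(y_\varepsilon,R/2).$$

The balls $B_{R/2}(y_\varepsilon)$ lie in a fixed compact subset of $B_R(y)$. Passing to the limit gives

$$R^{1-n}\mu(B_R(y))+R^{3-n}\beta(B_R(y))\ge\gamma_\tau,$$

where $\gamma_\tau>0$ depends only on $\tau$. As $R\to0$, the second term tends to $0$ if $n=2$ and to $\beta(\{y\})$ if $n=3$. So (5) holds with $P_\tau=\emptyset$ if $n=2$, and with the finite set $P_\tau=\{y:\beta(\{y\})\ge\gamma_\tau\}$ if $n=3$.

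### Step 2. Testing the equation

*If $k\in C^1(\mathbb R)$ has bounded derivative and $\eta\in C_c^1(\mathbb R^n)$, then*

$$\int\eta\Big(\varepsilon k'(u_\varepsilon)|\nabla u_\varepsilon|^2+\frac{W'(u_\varepsilon)k(u_\varepsilon)}\varepsilon\Big)\to0. \tag{6}$$

*Consequently, $\operatorname{spt}\mu\subset Z_{1/2}$.*

The integral in (6) equals $\int k(u_\varepsilon)\,(\eta v_\varepsilon-\varepsilon\nabla u_\varepsilon\cdot\nabla\eta)$. The first factor is bounded in $L^2(\operatorname{spt}\eta)$, since $s^2\le2+W(s)$. The second is $O(\sqrt\varepsilon)$ in $L^2$ by the energy bounds. This proves (6).

Now let $y\notin Z_{1/2}$. There is a ball $B$ about $y$ on which $|u_\varepsilon|>1/2$ for all small $\varepsilon$. By continuity, $u_\varepsilon$ has a fixed sign on $B$ along a subsequence. Say it is positive; the other case is symmetric. Take $k(s)=s-1$. For $s\ge1/2$,

$$W'(s)k(s)=s(s+1)(s-1)^2\ge W(s).$$

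So (6) gives $\int\eta\,d\mu=0$ for all nonnegative $\eta\in C^1_c(B)$. Hence $y\notin\operatorname{spt}\mu$.

### Step 3. Equipartition of energy

*We have $\int|\xi_\varepsilon|\to0$.*

Apply Lemma 4 with a fixed $R>2\operatorname{diam}\Omega$. It gives $M<\infty$ such that, for all $y\in\overline\Omega$, all $t>0$ and all small $\varepsilon\le t$,

$$\int(|x-y|^2+t^2)^{(1-n)/2}\,|\xi_\varepsilon(x)|\,dx\le M .$$

Letting $\varepsilon\to0$ and then $t\to0$, we get

$$\int|x-y|^{1-n}\,d\zeta(x)\le M\qquad\text{for all }y\in\overline\Omega,$$

where the kernel equals $+\infty$ on the diagonal. In particular, $\zeta$ has no atoms.

Integrate this bound against $d\mu(y)$. By Tonelli's theorem, $\int|x-y|^{1-n}\,d\mu(y)<\infty$ for $\zeta$-almost every $x$. At each such $x$ we have $\mu(\{x\})=0$ and

$$R^{1-n}\mu(B_R(x))\le\int_{B_R(x)}|x-y|^{1-n}\,d\mu(y)\to0\qquad\text{as }R\to0 .$$

By (5), it follows that $\zeta(Z_{1/2}\setminus P_{1/2})=0$. But $\zeta$ is concentrated on $\operatorname{spt}\mu\subset Z_{1/2}$, and it gives no mass to the finite set $P_{1/2}$. So $\zeta=0$.

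### Step 4. Proof of Theorem 2(a)

Let $\lambda=c_\phi/c_0$, and for $s\ne\pm1$ define

$$k(s)=\frac1{h(s)}\int_{-1}^s\Big(\frac{\phi}{h}-\lambda h\Big).$$

By the choice of $\lambda$, the integral vanishes at $s=1$ as well as at $s=-1$. Explicitly,

$$k(s)=-\lambda\frac{(1+s)(2-s)}{3(1-s)}\quad\text{for }s\le\min\operatorname{spt}\phi,$$

$$k(s)=\lambda\frac{(1-s)(2+s)}{3(1+s)}\quad\text{for }s\ge\max\operatorname{spt}\phi.$$

So $k$ extends to a $C^1$ function on $\mathbb R$ with bounded derivative. It satisfies

$$2Wk'+W'k=h\,(hk)'=\phi-2\lambda W .$$

Since $\varepsilon|\nabla u_\varepsilon|^2=2W(u_\varepsilon)/\varepsilon+2\xi_\varepsilon$ and $2W(u_\varepsilon)/\varepsilon=e_\varepsilon-\xi_\varepsilon$, statement (6) becomes

$$\int\eta\Big(\frac{\phi(u_\varepsilon)}\varepsilon-\lambda e_\varepsilon+\big(2k'(u_\varepsilon)+\lambda\big)\xi_\varepsilon\Big)\to0 .$$

By Step 3, $\varepsilon^{-1}\int\eta\,\phi(u_\varepsilon)\to c_\phi\int\eta\,d\mu$ for every $\eta\in C_c^1(\mathbb R^n)$. The measures are nonnegative and supported in $\overline\Omega$, so this is weak\* convergence.

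### Step 5. Proof of Theorem 2(b)

Let $\delta=\operatorname{dist}(A_1,A_2)$ and $\pi=\operatorname{dist}(\cdot,A_1)$. Fix $\tau>0$ and $0<r<\delta/3$, and put

$$U_i=\{\operatorname{dist}(\cdot,A_i)<r\},\qquad F_\tau=\min\{F(s):||s|-1|\le\tau\}.$$

The open sets $U_1,U_2$ are disjoint, and $\mu(A_i)=\mu(U_i)>0$ by the definition of the support.

Since $P_\tau$ is finite, there is a compact set $J\subset[r,\delta-r]\setminus\pi(P_\tau)$ of measure at least $\delta-3r$. The compact set $L=\pi^{-1}(J)$ misses $\operatorname{spt}\mu\cup P_\tau$, so it misses $Z_\tau$ by Step 1. By compactness, $F(u_\varepsilon)\ge F_\tau$ on $L$ for all small $\varepsilon$.

If a connected set $K$ meets both $U_1$ and $U_2$, then $\pi(K)\supset[r,\delta-r]$, and so $\pi(K\cap L)=J$. Since $\pi$ is $1$-Lipschitz, $\mathcal H^1(K\cap L)\ge\delta-3r$. Thus, for small $\varepsilon$,

$$d^{F(u_\varepsilon)}\ge F_\tau\,(\delta-3r)\qquad\text{on }(U_1\times U_2)\cup(U_2\times U_1).$$

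By part (a), $\liminf\varepsilon^{-1}\int_{U_i}\phi(u_\varepsilon)\ge c_\phi\,\mu(A_i)$. Since $\phi(u_\varepsilon)=0$ outside $\Omega$, we conclude that

$$\liminf C_\varepsilon(u_\varepsilon)\ge2c_\phi^2\,F_\tau\,(\delta-3r)\,\mu(A_1)\,\mu(A_2).$$

Letting $r,\tau\to0$ completes the proof of Theorem 2. ∎

### Proof of Theorem 1

Along a subsequence of bounded energy, $\mathcal W_\varepsilon(u_\varepsilon)$ is bounded, $S_\varepsilon(u_\varepsilon)\to S$, and $C_\varepsilon(u_\varepsilon)\to0$. The measures $\mu_\varepsilon$ are supported in the compact set $\overline\Omega$. So a further subsequence converges weakly\*, and every limit $\mu$ is supported in $\overline\Omega$ and has mass $S$. If $\operatorname{spt}\mu$ were disconnected, Theorem 2(b) would contradict $C_\varepsilon(u_\varepsilon)\to0$. ∎

## Appendix. The Γ-limit

The proof of the main theorem is complete. In [DLW, Corollary 2.7] it is combined with [RS] to compute a Γ-limit. That corollary can also be obtained without [RS], because the area constraint forces multiplicity one. The two arguments below are standard, following [LM] and [BP].

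As in [DLW], assume in addition that $\sigma<4$, that $\{\phi>0\}=(s_1,s_2)$, and that $F=0$ on $[s_1,s_2]$. Extend $\mathcal E_\varepsilon$ by $+\infty$ outside $X$.

**Corollary 6.** *Let $E\Subset\Omega$ have $C^2$ boundary $\Sigma$ with $\mathcal H^{n-1}(\Sigma)=S$, and let $H$ be the sum of the principal curvatures. The $\Gamma(L^1)$-limit of $\mathcal E_\varepsilon$ at $2\chi_E-1$ is $\int_\Sigma H^2\,d\mathcal H^{n-1}$ if $\Sigma$ is connected, and $+\infty$ otherwise.*

*Proof. Lower bound.* Let $u_\varepsilon\to2\chi_E-1$ in $L^1$. We may assume that the energies converge to a finite limit and that $\mu_\varepsilon\overset*\rightharpoonup\mu$. Let $m=\mathcal H^{n-1}|_\Sigma$, and let $N$ be a continuous extension of the inner unit normal with $|N|\le1$.

Put $\Psi(s)=\int_{-1}^sh_+$. Then $\Psi(u_\varepsilon)\to c_0\chi_E$ in $L^1$ and $|\nabla\Psi(u_\varepsilon)|\le e_\varepsilon$. Hence $\nabla\Psi(u_\varepsilon)\,dx\overset*\rightharpoonup c_0Nm$ and $m\le\mu$. Both measures have mass $S$, so $\mu=m$. By Theorem 1, $\Sigma$ is connected. Moreover,

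$$\frac12\int\Big|\sqrt\varepsilon\,\nabla u_\varepsilon-\frac{h_+(u_\varepsilon)}{\sqrt\varepsilon}N\Big|^2\le\int\big(e_\varepsilon-N\cdot\nabla\Psi(u_\varepsilon)\big)\to0 .$$

So $\varepsilon\nabla u_\varepsilon\otimes\nabla u_\varepsilon-N\otimes\nabla\Psi(u_\varepsilon)\to0$ in $L^1$, and $\varepsilon\nabla u_\varepsilon\otimes\nabla u_\varepsilon\,dx\overset*\rightharpoonup c_0N\otimes N\,m$. For $V\in C_c^1(\mathbb R^n;\mathbb R^n)$, the divergence theorem on $\Sigma$, identity (4) and Cauchy–Schwarz give

$$\Big|\int HN\cdot V\,dm\Big|=\frac1{c_0}\lim\Big|\int v_\varepsilon\nabla u_\varepsilon\cdot V\Big|\le\big(\liminf\mathcal W_\varepsilon(u_\varepsilon)\big)^{1/2}\|V\|_{L^2(m)} .$$

Thus $\int H^2\,dm\le\liminf\mathcal E_\varepsilon(u_\varepsilon)$.

*Upper bound.* Let $\Sigma$ be connected. Let $d$ be the signed distance to $\Sigma$, positive in $E$. It is $C^2$ on a tubular neighbourhood $\{|d|<2\delta\}\subset\Omega$. Let $q(t)=\tanh(t/\sqrt2)$, so that $q'=h(q)$ and $\int q'^2=c_0$. Choose $\theta\in C_c^\infty((-\delta,\delta);[0,1])$ equal to $1$ near $0$, and set

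$$u_\varepsilon=\theta(d)\,q(d/\varepsilon)+(1-\theta(d))\operatorname{sgn}d .$$

Then $u_\varepsilon\in X$ and $u_\varepsilon\to2\chi_E-1$ in $L^1$. On $\{|d|<\delta\}$, up to exponentially small errors,

$$e_\varepsilon=\varepsilon^{-1}q'(d/\varepsilon)^2,\qquad v_\varepsilon=-q'(d/\varepsilon)\,\Delta d,$$

and both vanish elsewhere. In normal coordinates the Jacobian is $1-Hd+O(d^2)$. Since $q'$ is even, $S_\varepsilon(u_\varepsilon)=S+O(\varepsilon^2)$, so the area penalty tends to $0$. Since $|\Delta d|=|H|$ on $\Sigma$, we have $\mathcal W_\varepsilon(u_\varepsilon)\to\int H^2\,dm$.

For small $\varepsilon$, the set $\{\phi(u_\varepsilon)>0\}$ is the layer $\{\varepsilon q^{-1}(s_1)<d<\varepsilon q^{-1}(s_2)\}$, on which $F(u_\varepsilon)=0$. As $\Sigma$ is compact and connected, any two points of this layer are joined within it by a curve of uniformly bounded length. Since $\omega(\varepsilon)\to\infty$, we get $C_\varepsilon(u_\varepsilon)=0$ for small $\varepsilon$. ∎
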